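\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage[left=1in,right=1in,top=1in,bottom=1.5in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\title{From a zigzag to simultaneous approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Let $0<x_1\le x_2\le\ldots$ be given. Kupavskii and Pach showed that $\sum_i x_i^{-d}=\infty$ is necessary and sufficient for the existence of points $(x_i,y_i)$ such that the graph of each polynomial of degree at most $d$ comes within vertical distance $1$ of one of them. We give a half-page proof that uses no geometry. It suffices to take $y_i=x_i^d(\pm x_1^{-d}\pm\ldots\pm x_i^{-d})$, with any signs for which the sums in parentheses are unbounded from above and from below.

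We also give a short proof of the companion theorem of Kupavskii and Pach: space can be covered by translates of any slabs whose widths $w_1\ge w_2\ge\ldots$ satisfy $\limsup_{n\to\infty}\frac{w_1+\ldots+w_n}{\log(1/w_n)}>0$.
\end{abstract}

\section{Tarski's plank problem and its converse}

A {\em slab} of {\em width} $w>0$ in $\R^d$ is a set of the form
$$\{\mathbf{x}\in\R^d:\ b\le\langle\mathbf{v},\mathbf{x}\rangle\le b+w\},$$
where $\mathbf{v}$ is a unit vector, the {\em normal vector} of the slab. Translating the slab amounts to changing $b$. Answering a question that {\em Alfred Tarski}~\cite{Ta} had asked in 1932, {\em Th{\o}ger Bang}~\cite{Ba} proved that several slabs cannot cover a convex body with smaller total width than a single slab can.

\medskip

In the converse problem, the slabs are handed to us, and we must cover a given set without rotating them. If this can be done, the slabs are said to permit a {\em translative covering} of the set. {\em Endre Makai} and {\em J\'anos Pach}~\cite{MP} proposed that only the total width matters.

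\medskip
\noindent{\bf Translative plank conjecture.} {\em Slabs of infinite total width in $\R^d$ always permit a translative covering of the whole space.}
\medskip

The planar case was settled in~\cite{MP} and by {\em Paul Erd\H os} and {\em Ernst Straus} (unpublished). In higher dimensions, {\em Helmut Groemer}~\cite{Gr} obtained a covering when the widths satisfy $\sum_i w_i^{(d+1)/2}=\infty$. {\em Andrey Kupavskii} and Pach~\cite{KP17} came within a logarithmic factor of the conjecture. (All logarithms are natural.)

\begin{thm}[\cite{KP17}]\label{th1}
Suppose that the slabs $S_1,S_2,\ldots\subset\R^d$ have widths $w_1\ge w_2\ge\ldots>0$, and that
$$\limsup_{n\to\infty}\frac{w_1+\ldots+w_n}{\log(1/w_n)}>0.$$
Then they permit a translative covering of $\R^d$.
\end{thm}

We derive this from a finite statement, a variant of \cite[Theorem 2]{KP17} in which only the number of slabs and their total width appear.

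\begin{thm}\label{th2}
Let $\delta>0$. Any $n$ slabs in $\R^d$ of total width greater than $\delta(1+2d\log n)$ permit a translative covering of every cube of diameter $\delta$.
\end{thm}

Both theorems are proved in Section 3. The principle used there is an old one, due to {\em Claude Ambrose Rogers}~\cite{Ro,ER}, and it also underlies the proof in~\cite{KP17}. What we gain is economy: there is no need to shrink the slabs, to estimate uncovered volume, or to rescale.

\section{Approximation of polynomials}

{\em L\'aszl\'o Fejes T\'oth}~\cite{FT} asked how sparse a planar point set can be if every line has to pass close to one of its points; see Erd\H os and Pach~\cite{EP} for an answer. Makai and Pach~\cite{MP} replaced lines by graphs of functions. Fix a positive integer $d$, and write ${\mathcal P}_d$ for the set of real polynomials of degree at most $d$. A sequence $x_1,x_2,\ldots$ of positive numbers is called {\em ${\mathcal P}_d$-controlling} if, for a suitable choice of reals $y_1,y_2,\ldots$, each $p\in{\mathcal P}_d$ satisfies
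$$|p(x_i)-y_i|\le1\qquad\mbox{for at least one } i.$$
Makai and Pach proved the following criterion for $d=1$ and conjectured it for all $d$. Their conjecture was confirmed more than thirty years later. A new proof of it is the main purpose of this note.

\begin{thm}[Kupavskii and Pach~\cite{KP16,KP17}]\label{th3}
For every positive integer $d$, an infinite sequence $0<x_1\le x_2\le\ldots$ is ${\mathcal P}_d$-controlling precisely when $\sum_{i=1}^\infty x_i^{-d}=\infty$.
\end{thm}

The original proof views the condition $|p(x_i)-y_i|\le1$ as a slab in the $(d+1)$-dimensional space of coefficients. It constructs a basis in which the normal vectors of these slabs obey a system of ratio inequalities, and uses it to cover a growing simplex by induction. The sequence is then split into infinitely many parts, each responsible for one ball. Sequences that stay small are treated separately.

\medskip

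Our proof, given in Section 4, needs none of these steps and is independent of Section 3. It rests on the observation that, for each individual polynomial $p$, the numbers $p(x_i)/x_i^d$ form a bounded sequence that is {\em eventually monotone}. A zigzag with wider and wider swings must cross such a sequence again and again, in both directions. It can jump over the sequence when the two move against each other. When they move the same way, however, the zigzag lands within one step of it.

\medskip

The closest earlier argument we know of is due to Kupavskii, Pach, and {\em G\'abor Tardos} \cite[Claim 3.1]{KPT}. To control Lipschitz functions, they fix a bound on the Lipschitz constant, make the functions monotone by adding a linear term, and look at the first index at which a monotone list of targets catches up. The crossing step in Lemma~\ref{lem1} below is of the same kind. Laying slabs end to end along a line is also part of the simplex construction in~\cite{KP17}. The new ingredient here is the combination of eventual monotonicity with a sweep in both directions. It handles all polynomials at once, with no estimates on their coefficients.

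\section{Proofs of Theorems~\ref{th1} and~\ref{th2}}

\noindent{\bf Proof of Theorem~\ref{th2}.}
Let $Q$ be the cube. Denote the normal vectors of the slabs by $\mathbf{v}_i$, their widths by $w_i$, and their total width by $W$. A slab of width at least $\delta$ can cover $Q$ alone, so assume that $w_i<\delta$ for all $i$. The values of $\langle\mathbf{v}_i,\cdot\rangle$ on $Q$ lie in some interval $[a_i,a_i+\delta]$. Move the $i$th slab to
$$\{\mathbf{x}:\ b_i\le\langle\mathbf{v}_i,\mathbf{x}\rangle\le b_i+w_i\},$$
where the numbers $b_i\in[a_i-\delta,a_i+\delta]$ are chosen uniformly and independently at random.

Cut $Q$ into $n^d$ cubes of diameter $\delta/n$, and let $K$ be one of them. The values of $\langle\mathbf{v}_i,\cdot\rangle$ on $K$ fill an interval $[\alpha,\beta]\subseteq[a_i,a_i+\delta]$ of length at most $\delta/n$. The $i$th slab contains $K$ when $\beta-w_i\le b_i\le\alpha$, which happens with probability at least $(w_i-\delta/n)/(2\delta)$. Since $1-t\le e^{-t}$, the probability that no slab contains $K$ is at most
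$$\exp\Big(-\sum_{i=1}^n\frac{w_i-\delta/n}{2\delta}\Big)=\exp\Big(-\frac{W-\delta}{2\delta}\Big)<n^{-d}.$$
Hence, with positive probability, each of the $n^d$ small cubes lies in some slab. \qed

\bigskip
\noindent{\bf Proof of Theorem~\ref{th1}.}
Put $W_n=w_1+\ldots+w_n$. We first note that
\begin{equation}\label{eq1}
\limsup_{n\to\infty}\frac{W_n}{\log n}>0.
\end{equation}
Otherwise $W_n=o(\log n)$, and for large $n$ we get $nw_n\le W_n\le\sqrt n$. Then $\log(1/w_n)\ge\frac12\log n$, so $W_n/\log(1/w_n)\to0$, contrary to the hypothesis.

Choose $\delta>0$ so that $2d\delta$ is smaller than the upper limit in (\ref{eq1}), and tile $\R^d$ with cubes of diameter $\delta$. We cover them one at a time. If $S_1,\ldots,S_m$ have been used so far, then by the choice of $\delta$ there is an $n>m$ with
$$w_{m+1}+\ldots+w_n>\delta(1+2d\log n).$$
By Theorem~\ref{th2}, translates of $S_{m+1},\ldots,S_n$ cover the next cube. \qed

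\section{Proof of Theorem~\ref{th3}}

\begin{lem}\label{lem1}
Let $(z_i)$ be a real sequence that is unbounded from above and from below, and let $(f_i)$ be bounded and eventually monotone. Then $|f_i-z_i|\le|z_i-z_{i-1}|$ for infinitely many $i$.
\end{lem}

\noindent{\bf Proof.}
Changing the signs of both sequences if necessary, assume that $(f_i)$ is eventually nondecreasing. Each of the inequalities $z_i<f_i$ and $z_i\ge f_i$ holds infinitely often. So there are infinitely many $i$ with $z_{i-1}<f_{i-1}$ and $z_i\ge f_i$. For all large such $i$,
$$z_{i-1}<f_{i-1}\le f_i\le z_i,$$
and the claim follows. \qed

\bigskip
\noindent{\bf Proof of Theorem~\ref{th3}.}
Suppose that $\sum_i x_i^{-d}=\infty$. Then we can choose signs so that the sums
$$z_i=\pm x_1^{-d}\pm x_2^{-d}\pm\ldots\pm x_i^{-d}$$
are unbounded from above and from below: add terms until the sum exceeds $1$, subtract terms until it drops below $-2$, add until it exceeds $3$, and so on. Set $y_i=x_i^dz_i$.

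Given $p(x)=a_0+a_1x+\ldots+a_dx^d$, put
$$f_i=\frac{p(x_i)}{x_i^d}=q(1/x_i),\qquad\mbox{where }\ q(t)=a_d+a_{d-1}t+\ldots+a_0t^d.$$
The numbers $1/x_i$ form a nonincreasing sequence with a limit $\tau\ge0$. Like every polynomial, $q$ is monotone on some interval $[\tau,\tau+\eta]$ with $\eta>0$. Thus $(f_i)$ is bounded and eventually monotone. By Lemma~\ref{lem1}, for infinitely many $i$ we have
$$|p(x_i)-y_i|=x_i^d\,|f_i-z_i|\le x_i^d\,|z_i-z_{i-1}|=1.$$

Conversely, suppose that $\sum_i x_i^{-d}<\infty$, and let $y_1,y_2,\ldots$ be arbitrary. The reals $a$ with $|ax_i^d-y_i|\le1$ form an interval of length $2x_i^{-d}$. These intervals have finite total length, so some $a$ lies in none of them. The polynomial $p(x)=ax^d$ then satisfies $|p(x_i)-y_i|>1$ for every $i$. \qed

\section{Concluding remarks}

\noindent{\bf 1.} It was observed in~\cite{KP17} that the same divergence condition allows arbitrarily good approximation. This can be read off from the zigzag, too. Split $\sum_i x_i^{-d}$ into consecutive finite blocks, each with sum at least $1$, and in the $k$th block take steps of length $x_i^{-d}/k$. The total length of the steps is still infinite, and the proof now gives $\liminf_{i\to\infty}|p(x_i)-y_i|=0$ for every $p\in{\mathcal P}_d$.

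\medskip
\noindent{\bf 2.} The points $(x_i,y_i)$ of Section 4 control more than polynomials. They serve every function $f$ for which $f(x_i)/x_i^d$ is bounded and eventually monotone. If $x_i\to\infty$, this includes all rational functions that are $O(x^d)$ at infinity and all finite sums $\sum_j c_jx^{\alpha_j}$ with real exponents $\alpha_j\le d$. In both cases, the derivative of $f(x)/x^d$ has constant sign for large $x$.

\medskip
\noindent{\bf 3.} The proof of Theorem~\ref{th1} uses the monotonicity of the widths only to obtain (\ref{eq1}). So condition (\ref{eq1}) guarantees a translative covering for widths listed in any order. We do not remove the logarithm: to our knowledge, the translative plank conjecture is still open for $d\ge3$. See~\cite{KP26} for a recent account.

\end{document}
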